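# A short proof of the signed factorisation of $p$-adic $L$-functions for $\mathrm{GL}_{2n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Ray factor two unbounded $p$-adic $L$-functions of an automorphic representation of $\mathrm{GL}_{2n}$ as a logarithm matrix times a pair of bounded ones. We prove their theorem with three elementary lemmas on power series. The argument needs no Fontaine–Laffaille hypothesis and works for every basis of the Wach module.

## 1. Introduction

The main theorem of Lei and Ray [LR, Theorem 4.15] is a factorisation
$$
\begin{pmatrix}\mathscr L_p^{(\alpha)}\\ \mathscr L_p^{(\beta)}\end{pmatrix}
=Q^{-1}M'_{\log}\begin{pmatrix}\mathscr L_p^{\#}\\ \mathscr L_p^{\flat}\end{pmatrix}.
\tag{$*$}
$$
On the left are two $p$-adic $L$-functions constructed by Barrera Salazar, Dimitrov and Williams [BDW]. The matrix $Q$ is constant, and $M'_{\log}$ is a twist of the logarithm matrix $M_{\log}$ of a Wach module. The functions $\mathscr L_p^\#,\mathscr L_p^\flat$ are bounded and not both zero. The full statement is Theorem 2 below.

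**Previous work.** For modular forms, such factorisations are due to Pollack [P] when $a_p=0$, to Sprung [S] in weight two, and to Lei, Loeffler and Zerbes [LLZ1] in higher weight. Rockwood [R] extended Pollack's case to $\mathrm{GL}_{2n}$. Three arguments are closest to ours.

- Lei and Ray deduce $(*)$ from a proposition of Büyükboduk and Lei [BL, Proposition 2.11]. That result rests on Berger's explicit Wach basis in the Fontaine–Laffaille range and on congruences for $M_{\log}$ from [LLZ2]. It also needs growth estimates for $M_{\log}$, obtained by refining an approximation lemma of Perrin-Riou.
- Deo [D, §5] proves a variant using the determinant of the logarithm matrix and divisibilities of its rows. The divisibilities come from Perrin-Riou's regulator and the images of the Coleman maps.
- Gajek-Leonard and Lei [GL] avoid Wach modules for modular forms of weight at most $p+1$. They construct a different matrix, using integrality estimates for interpolating polynomials, the same approximation lemma, and an inverse limit.

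**What is new.** These arguments all analyse the logarithm matrix itself. We show instead that, after two norm-preserving changes of coordinates, multiplication by $M_{\log}$ becomes multiplication by the matrix $M$ of the Wach basis, up to a constant matrix. Division by $M$ is then controlled by iterating its Frobenius equation.

No explicit basis, determinant formula, approximation lemma, inverse limit or Coleman map is needed. The factorisation uses only the basic properties of the Wach module, the object from which $M_{\log}$ is defined. It holds in every dimension, for all slopes, for arbitrarily large weights, and for every Wach basis (Theorem 1).

**Sources of ideas.** Treating $(1+\pi)\gamma-1$ as a perturbation of $\pi$ is a known device for $(\varphi,\Gamma)$-modules; see [KPX, §3.1] and compare [LLZ1, Theorem 3.5]. Lemma 1 observes that it gives an isometry in every Wach basis. Lemma 3 is a version of the description of Wach modules by growth and filtration conditions due to Berger and Breuil [BB]. We prove both lemmas directly.

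## 2. The local theorem

Let $p$ be odd, and let $E/\mathbb Q_p$ be a finite extension with ring of integers $\mathcal O$. Write $\Gamma=\mathrm{Gal}(\mathbb Q(\mu_{p^\infty})/\mathbb Q)=\Delta\times\Gamma_1$, with cyclotomic character $\chi$. Put $u=1+p$, and let $\gamma\in\Gamma_1$ satisfy $\chi(\gamma)=u$.

### Power series

Let $R\subset E[[\pi]]$ be the ring of series converging on the open unit disc. It carries the substitutions
$$\varphi(\pi)=(1+\pi)^p-1,\qquad \sigma(\pi)=(1+\pi)^{\chi(\sigma)}-1\quad(\sigma\in\Gamma).$$
These act entrywise on vectors and matrices. Put $q=\varphi(\pi)/\pi$ and $t=\log(1+\pi)$. For $m\ge0$ set
$$\rho_m=p^{-1/p^m},\qquad \Big|\sum c_i\pi^i\Big|_m=\max_i|c_i|\rho_m^i .$$
These norms are multiplicative, so they extend to $\operatorname{Frac}R$. For vectors and matrices we take the maximum over the entries. A series $f\in R$ is *bounded*, meaning that it lies in $\mathcal O[[\pi]][1/p]$, exactly when $\sup_m|f|_m<\infty$.

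For $m\geq1$, the term $\pi^p$ strictly dominates $\varphi(\pi)$ in the norm $|\cdot|_m$. Hence $|\varphi(f)|_m=|f|_{m-1}$, and
$$|\varphi^m(f)|_m=|f|_0\qquad(f\in\operatorname{Frac}R).\tag{1}$$

Let $\mathcal H$ be a second copy of $R$, in the variable $X=\gamma-1$. The distribution algebra $\mathcal H(\Gamma)=\mathcal H[\Delta]$ is a product of copies of $\mathcal H$, one for each character of $\Delta$. An element $F$ has *order $r$* if $|F|_m=O(p^{mr})$ on each component. This is the space $\mathcal H_r(\Gamma)$ of [LR], whose radii interlace with ours. The elements of order $0$ form $\mathcal O[[\Gamma]]\otimes E$.

The Mellin transform $\mathfrak m(F)=F\cdot(1+\pi)$ is an injection $\mathcal H(\Gamma)\to R$.

### Wach modules

Let $T$ be a Galois-stable lattice in a $d$-dimensional crystalline $E$-representation $V$ of $G_{\mathbb Q_p}$. Assume its Hodge–Tate weights lie in $[0,k]$, where $k\ge1$ and $\chi$ has weight $1$. Put $D=\mathbb D_{\rm cris}(V)$.

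The Wach module $N=\mathbb N(T)\subset R\otimes_E D$ is free of rank $d$ over $\mathcal O[[\pi]]$. Any basis of $N$ reduces modulo $\pi$ to a basis of $D$. Fix any basis of $N$, and use its reduction to identify $D$ with $E^d$. The basis vectors of $N$ are then the columns of a matrix $M$ over $R$, with
$$N=M\,\mathcal O[[\pi]]^d,\qquad M(0)=I.$$
Let $A\in\mathrm{GL}_d(E)$ be the matrix of Frobenius on $D$. Frobenius on $R\otimes D=R^d$ is then $y\mapsto A\varphi(y)$.

We use the following basic properties [B, §§II.1–2, III.2, III.4].

- **(W1)** For every $\sigma\in\Gamma$, the matrix $M^{-1}\sigma(M)$ has entries in $\mathcal O[[\pi]]$.
- **(W2)** The matrix $P=M^{-1}A\varphi(M)$ has entries in $q^{-k}\mathcal O[[\pi]]$.
- **(W3)** Every $v\in\mathrm{Fil}^0D$ equals $y(0)$ for some $y\in N[1/p]$ with $A\varphi(y)\in N[1/p]$.

These say that $N$ is $\Gamma$-stable, has height at most $k$, and induces the Hodge filtration. Berger works with non-positive weights. One passes to our normalisation by $\mathbb N(T)=\pi^{-k}\mathbb N(T(-k))$ and $D=t^{-k}\mathbb D_{\rm cris}(V(-k))$.

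As in [LR, Definition 4.6], the logarithm matrix is
$$M_{\log}=\mathfrak m^{-1}\big((1+\pi)A\varphi(M)\big).$$

**Theorem 1.** *Let $F\in\mathcal H(\Gamma)^d$ satisfy:*

1. *$\sup_m|A^{-m}F|_m<\infty$ on each component;*
2. *$A^{-m}F(\chi^j\theta)\in\mathbb C_p\otimes_E\mathrm{Fil}^0D$ for $0\le j<k$ and every finite-order character $\theta$ of conductor $p^m$ with $m\ge2$.*

*Then $F=M_{\log}B$ for a unique $B\in(\mathcal O[[\Gamma]]\otimes E)^d$.*

## 3. Proof of Theorem 1

### The change of coordinates

Define an operator $S$ on $R$, and entrywise on $R^d$, by $Sy=(1+\pi)\gamma(y)-y$. In the Wach basis it becomes
$$S_Mw:=M^{-1}S(Mw)=(1+\pi)G\gamma(w)-w,\qquad G=M^{-1}\gamma(M).$$

**Lemma 1.** *The map*
$$\Theta_M:\mathcal H^d\to R^d,\qquad \sum_i c_iX^i\longmapsto\sum_i S_M^{\,i}c_i\qquad(c_i\in E^d)$$
*is a bijection preserving $|\cdot|_m$ for every $m\ge1$. The same holds for the map $\mathcal H\to R$ given by $g\mapsto\widehat g:=g(S)1$.*

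*Proof.* Write $M=I+M_1\pi+\cdots$. Then
$$M^{-1}\sigma(M)\equiv I+(\chi(\sigma)-1)M_1\pi\pmod{\pi^2}.$$
Taking $\chi(\sigma)=2$ in (W1) shows that $M_1$ is integral. Taking $\sigma=\gamma$ then shows that the entries of $G-I$ lie in the ideal $(p,\pi^2)$ of $\mathcal O[[\pi]]$. So does $\gamma(\pi)/\pi-1=(1+\pi)q$, because $p\ge3$.

Fix $m\ge1$ and put $\rho=\rho_m$. Elements of $(p,\pi^2)$ have norm at most $\rho^2$. Therefore
$$|S_Mw-\pi w|_m=|G\gamma(w)-w|_m\le\rho^2|w|_m .$$
By induction, $|S_M^{\,i}c-\pi^ic|_m\le\rho^{i+1}|c|$ for $c\in E^d$. So the series defining $\Theta_M$ converges, and on identifying $X$ with $\pi$ we have
$$|\Theta_M(g)-g|_m\le\rho\,|g|_m .$$
Thus $\Theta_M$ preserves $|\cdot|_m$. Its inverse is $\sum_{i\ge0}(1-\Theta_M)^i$, which converges for all these norms.

The last assertion follows by the same argument with the $1\times1$ matrix $1$ in place of $M$. ∎

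Since $\gamma(1+\pi)=(1+\pi)\varphi(1+\pi)$, we have
$$(\gamma-1)\big((1+\pi)\varphi(y)\big)=(1+\pi)\varphi(Sy).$$
Hence $\mathfrak m(g)=(1+\pi)\varphi(\widehat g)$ for $g\in\mathcal H$. So $M_{\log}$ is the matrix over $\mathcal H$ with $\widehat{M_{\log}}=AM$. For $g=\sum c_iX^i\in\mathcal H^d$ it follows that
$$\widehat{M_{\log}\,g}=\sum_iS^i(AMc_i)=AM\,\Theta_M(g).\tag{2}$$
This reduces division by $M_{\log}$ to division by $M$.

### The interpolation condition

**Lemma 2.** *Let $m\ge1$. Suppose that $g\in\mathcal H$ vanishes at $u^j\xi-1$ for all $0\le j<k$ and all roots of unity $\xi$ of order $p^m$. Then $\widehat g$ vanishes to order at least $k$ at $\zeta-1$, for every root of unity $\zeta$ of order $p^m$.*

*Proof.* Put $\partial=(1+\pi)\frac{d}{d\pi}$ and $[i]=(u^i-1)/p$. If $g=(1+X)^i$, then $\widehat g=(1+\pi)^{[i]}$, so
$$(\partial^j\widehat g)(\zeta-1)=[i]^j\zeta^{[i]}.$$
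Regard the right side as a function of $i$. The factor $[i]^j$ is a linear combination of the functions $u^{li}$ with $0\le l\le j$.

Also $[i+p^{m-1}]\equiv[i]+p^{m-1}\pmod{p^m}$, so $\zeta^{[i]-i}$ has period $p^{m-1}$. By finite Fourier expansion, $\zeta^{[i]}$ is a linear combination of the functions $\xi^i$ with $\xi\in\zeta\mu_{p^{m-1}}$. Every such $\xi$ has order $p^m$.

There are therefore constants $c_{l,\xi}$, independent of $i$, such that
$$(\partial^j\widehat g)(\zeta-1)=\sum_{0\le l\le j}\ \sum_{\xi\text{ of order }p^m}c_{l,\xi}\;g(u^l\xi-1)$$
for every $g=(1+X)^i$. By linearity and continuity this holds for all $g\in\mathcal H$. Now take $j=0,\dots,k-1$. ∎

### Division by $M$

**Lemma 3.** *Let $f\in R^d$ satisfy $\sup_m|A^{-m}f|_m<\infty$. Suppose that, for every $m\ge1$ and every $\zeta$ of order $p^m$, the first $k$ Taylor coefficients of $A^{-m}f$ at $\zeta-1$ lie in $\mathbb C_p\otimes\mathrm{Fil}^0D$. Then $M^{-1}f$ lies in $R^d$ and is bounded.*

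*Proof.* Iterating $M^{-1}=P\varphi(M^{-1})A^{-1}$ gives, for every $m\geq 1$,
$$M^{-1}f=P\,\varphi(P)\cdots\varphi^{m-1}(P)\cdot\varphi^m(M^{-1})\cdot A^{-m}f.\tag{3}$$

*Size.* The product $q\,\varphi(q)\cdots\varphi^{m-1}(q)$ equals $\varphi^m(\pi)/\pi$, and $|\varphi^m(\pi)/\pi|_m\ge1/p$ by (1). So (W2), (1) and (3) give
$$|M^{-1}f|_m\le p^k\,|M^{-1}|_0\,|A^{-m}f|_m .$$
The right side is bounded in $m$. It remains to show that $M^{-1}f$ has no pole at any point $z$ of the open unit disc.

*Poles.* Suppose first that $1+z$ is not a nontrivial $p$-power root of unity. By (W2), no $\varphi^i(P)$ has a pole at $z$. Nor does $\varphi^m(M^{-1})$ for large $m$, because $(1+z)^{p^m}-1\to0$ and $M(0)=I$. So (3) is regular at $z$.

Now let $1+z$ have order $p^m>1$, and use (3) with this $m$. The only factor that can have a pole at $z$ is $\varphi^{m-1}(P)$, and that pole has order at most $k$. By the hypothesis on Taylor coefficients, it suffices to prove that
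$$\varphi^{m-1}(P)\,\varphi^m(M^{-1}v)\quad\text{is regular at $z$ for every }v\in\mathrm{Fil}^0D.\tag{4}$$

Choose a lift $y$ of $v$ as in (W3). Applying $\prod_{j=1}^{k-1}\frac{\gamma-u^j}{1-u^j}$ gives another such lift, because $\gamma$ preserves $N$ and commutes with Frobenius. Since $\gamma(t^j)=u^jt^j$, this operator kills the terms of degrees $1,\dots,k-1$ in the formal $t$-expansion of $y$. So we may assume $y\equiv v\pmod{\pi^k}$.

Then $\varphi^m(M^{-1}(v-y))$ vanishes to order at least $k$ at $z$, and we may replace $v$ by $y$ in (4). Finally,
$$\varphi^{m-1}(P)\,\varphi^m(M^{-1}y)=\varphi^{m-1}\big(M^{-1}A\varphi(y)\big),$$
which has no poles because $A\varphi(y)\in N[1/p]$. ∎

### End of the proof

Since $M_{\log}$ has entries in $\mathcal H$, we may treat each component separately and assume $F\in\mathcal H^d$.

If $\xi$ has order $p^m>1$, the point $X=u^j\xi-1$ of this component is a character $\chi^j\theta$ with $\theta$ of conductor $p^{m+1}$. So hypothesis 2 gives
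$$A^{-m-1}F(u^j\xi-1)\in\mathbb C_p\otimes\mathrm{Fil}^0D\qquad(0\le j<k).$$

Put $f=A^{-1}\widehat F$. By hypothesis 1 and Lemma 1, $f$ satisfies the growth condition of Lemma 3. Applying Lemma 2 to the coordinates of $A^{-m-1}F$ in $D/\mathrm{Fil}^0D$ shows that $f$ satisfies the condition on Taylor coefficients. So $M^{-1}f$ is bounded.

By (2), the equation $F=M_{\log}B$ is equivalent to $\Theta_M(B)=M^{-1}f$. By Lemma 1 this has a unique solution, and that solution is bounded. ∎

## 4. The theorem of Lei and Ray

### The setting

Let $\Pi$ be a regular algebraic, essentially self-dual, cuspidal automorphic representation of $\mathrm{GL}_{2n}(\mathbb A_{\mathbb Q})$. Assume that it is unramified at $p$ and is the transfer of a globally generic cuspidal representation of $\mathrm{GSpin}_{2n+1}$.

We follow the normalisations of [LR]. The weight $\mu_1\ge\dots\ge\mu_{2n}$ has $\mu_i+\mu_{2n+1-i}$ independent of $i$, and we put $h_i=\mu_i+2n-i$. The Satake parameters $\alpha_i\in E$ are ordered by decreasing valuation. They satisfy
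$$\operatorname{ord}_p(\alpha_i\alpha_{2n+1-i})=h_i+h_{2n+1-i}.\tag{5}$$
The associated Galois representation $V_\Pi$ is crystalline at $p$, with Hodge–Tate weights $h_i$ and Frobenius eigenvalues $\alpha_i^{-1}$ (see [CH]).

We assume [LR, Hyp 3.2]:

- $\operatorname{ord}_p\alpha_i=h_i$ for $i\ge n+2$;
- $\operatorname{ord}_p\alpha_{n+1}>h_{n+1}$ and $\alpha_n\ne\alpha_{n+1}$;
- (general position) the sum $D_s$ of the eigenlines for $\alpha_1^{-1},\dots,\alpha_s^{-1}$ has Hodge jumps $-h_1,\dots,-h_s$.

Put
$$k=h_n-h_{n+1},\qquad a=\alpha_{n+1}p^{-h_{n+1}},\qquad b=\alpha_np^{-h_{n+1}},$$
$$\alpha=\alpha_{n+1}\alpha_{n+2}\cdots\alpha_{2n},\qquad\beta=\alpha_n\alpha_{n+2}\cdots\alpha_{2n}.$$

**The $L$-functions.** The functions to be factored are those of [BDW, Theorem A], normalised as in [LR, §4.2]. They are elements $L_p^{(\alpha)},L_p^{(\beta)}\in\mathcal H(\Gamma)$ of orders $\operatorname{ord}_pa$ and $\operatorname{ord}_pb$ respectively. For $\mu_{n+1}\le j\le\mu_n$ and $\theta$ of conductor $p^m>1$, they satisfy
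$$L_p^{(\lambda)}(\chi^j\theta)=c_{j,\theta}\,\lambda^{-m}L(\Pi\otimes\theta,j+\tfrac12),\tag{6}$$
where $c_{j,\theta}\neq0$ is independent of $\lambda\in\{\alpha,\beta\}$.

Let $\tau_s$ be the ring automorphism of $\mathcal H(\Gamma)$ given by $(\tau_sF)(\kappa)=F(\chi^{-s}\kappa)$. It permutes the components and substitutes $u^{-s}(1+X)-1$ for $X$, so it preserves orders. Set $\mathscr L_p^{(\lambda)}=\tau_{n-1}L_p^{(\lambda)}$.

**The matrices.** By (5) and the hypotheses, the Newton and Hodge numbers of $D_s$ agree for $s=n\pm1$. These two subspaces are therefore weakly admissible, so by [CF] they come from $G_{\mathbb Q_p}$-subrepresentations $V_{n-1}\subset V_{n+1}$ of $V_\Pi$. The representation
$$V=(V_{n+1}/V_{n-1})(-h_{n+1})$$
has weights $0,k$ and Frobenius eigenvalues $a^{-1},b^{-1}$.

Choose any stable lattice in $V$ and any basis of its Wach module, for example those chosen in [LR]. This defines $D$, $A$ and $M_{\log}$ as in §2. Put $M'_{\log}=\tau_{h_{n+1}}M_{\log}$.

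Both eigenvalues have negative valuation. By weak admissibility, the line $\mathrm{Fil}^0D$ is therefore not an eigenline. So there is a matrix of eigenvectors $Q\in\mathrm{GL}_2(E)$, unique up to a scalar, with
$$AQ=Q\begin{pmatrix}a^{-1}&0\\0&b^{-1}\end{pmatrix},\qquad Q\begin{pmatrix}1\\1\end{pmatrix}\in\mathrm{Fil}^0D.\tag{7}$$

*Conventions.* In these definitions [LR] write $\mathrm{Tw}^s$ for $\tau_s$. We use the direction of twist required by their interpolation formula (4.3); in the notation of their §2.3 it would be $\mathrm{Tw}^{-s}$. Condition (7) matches the eigenvectors with the two $L$-functions, as their appeal to [BL] requires. Their Definition 4.6 lists the eigenvectors in the other order and leaves the scaling open. Permuting or rescaling the columns of $Q$ just permutes or rescales the entries on the left of $(*)$.

### Statement and proof

**Theorem 2.** *There are unique $\mathscr L_p^\#,\mathscr L_p^\flat\in\mathcal O[[\Gamma]]\otimes E$ satisfying $(*)$. If $k>1$, at least one of them is non-zero.*

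This contains [LR, Theorem 4.15], which assumes in addition $p>k>1$ and the condition (Pos) of their Hyp 4.1.

*Proof.* Put
$$F_\lambda=\tau_{-h_{n+1}}\mathscr L_p^{(\lambda)}=\tau_{-\mu_{n+1}}L_p^{(\lambda)},\qquad F=Q\begin{pmatrix}F_\alpha\\F_\beta\end{pmatrix}.$$
By (7), $A^{-m}F=Q\,(a^mF_\alpha,\ b^mF_\beta)^{\mathsf T}$. Since $F_\alpha,F_\beta$ have orders $\operatorname{ord}_pa,\operatorname{ord}_pb$, hypothesis 1 of Theorem 1 holds.

We have $\alpha/\beta=a/b$ and $\mu_n-\mu_{n+1}=k-1$. So (6) gives
$$a^mF_\alpha(\chi^j\theta)=b^mF_\beta(\chi^j\theta)$$
for $0\le j<k$ and $\theta$ of conductor $p^m>1$. By (7), hypothesis 2 holds as well.

Theorem 1 now gives $F=M_{\log}B$ for a unique bounded $B$. Multiplying by $Q^{-1}$ and applying $\tau_{h_{n+1}}$ gives $(*)$, with $(\mathscr L_p^\#,\mathscr L_p^\flat)^{\mathsf T}=\tau_{h_{n+1}}B$.

For non-vanishing we argue as in [R] and [LR]. The critical point $\mu_n+\frac12$ lies $(k-1)/2$ to the right of the centre, so it corresponds to $s=k/2$ in the unitary normalisation. The $L$-function of a unitary cuspidal representation has no zeros in $\operatorname{Re}s\ge1$ [JS]. If $k>1$, then (6) shows that $L_p^{(\alpha)}\ne0$. Hence $B\ne0$. ∎

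## References

[B] L. Berger, *Limites de représentations cristallines*, Compos. Math. 140 (2004), 1473–1498.

[BB] L. Berger and C. Breuil, *Sur quelques représentations potentiellement cristallines de $\mathrm{GL}_2(\mathbf Q_p)$*, Astérisque 330 (2010), 155–211.

[BDW] D. Barrera Salazar, M. Dimitrov and C. Williams, *On $p$-adic $L$-functions for $\mathrm{GL}_{2n}$ in finite slope Shalika families*, arXiv:2103.10907.

[BL] K. Büyükboduk and A. Lei, *Iwasawa theory of elliptic modular forms over imaginary quadratic fields at non-ordinary primes*, Int. Math. Res. Not. (2021); arXiv:1605.05310.

[CF] P. Colmez and J.-M. Fontaine, *Construction des représentations $p$-adiques semi-stables*, Invent. Math. 140 (2000), 1–43.

[CH] G. Chenevier and M. Harris, *Construction of automorphic Galois representations, II*, Camb. J. Math. 1 (2013), 53–73.

[D] M. Deo, *Signed $p$-adic $L$-functions of Bianchi modular forms*, arXiv:2401.15881.

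[GL] R. Gajek-Leonard and A. Lei, *A canonical construction of signed $p$-adic $L$-functions for non-ordinary modular forms of weight $\le p+1$*, arXiv:2608.10911.

[JS] H. Jacquet and J. Shalika, *A non-vanishing theorem for zeta functions of $\mathrm{GL}_n$*, Invent. Math. 38 (1976), 1–16.

[KPX] K. Kedlaya, J. Pottharst and L. Xiao, *Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules*, J. Amer. Math. Soc. 27 (2014), 1043–1115.

[LLZ1] A. Lei, D. Loeffler and S. L. Zerbes, *Wach modules and Iwasawa theory for modular forms*, Asian J. Math. 14 (2010), 475–528.

[LLZ2] A. Lei, D. Loeffler and S. L. Zerbes, *On the asymptotic growth of Bloch–Kato–Shafarevich–Tate groups of modular forms over cyclotomic extensions*, Canad. J. Math. 69 (2017), 826–850.

[LR] A. Lei and J. Ray, *Iwasawa theory of automorphic representations of $\mathrm{GL}_{2n}$ at non-ordinary primes*, arXiv:2010.00715.

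[P] R. Pollack, *On the $p$-adic $L$-function of a modular form at a supersingular prime*, Duke Math. J. 118 (2003), 523–558.

[R] R. Rockwood, *Plus/minus $p$-adic $L$-functions for $\mathrm{GL}_{2n}$*, arXiv:1912.09375.

[S] F. Sprung, *On pairs of $p$-adic $L$-functions for weight two modular forms*, Algebra Number Theory 11 (2017), 885–928.
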